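\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\si}{\mathcal{S}}
\newcommand{\alt}{\mathcal{A}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\tr}{tr}

\title{Essential quotients of the cohomology of finite Coxeter groups and their rotation subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
{\let\thefootnote\relax\footnote{2020 Mathematics Subject Classifications 20J06, 12G05, 20F55}}

\begin{abstract}
We determine the mod-two cohomology modulo negligible classes of every finite Coxeter group and of the rotation subgroup of every irreducible one. More generally, we treat all groups lying between a product of irreducible Coxeter groups and the product of their rotation subgroups, up to nilpotent elements which can arise only from factors of type $B_{4k+2}$ or $I_2(4k)$. This extends the calculation of Hunter and Sinha for products of symmetric and alternating groups. It rests on a new splitting principle for cohomological invariants. We also determine the quotient in large degrees for every finite group.
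\end{abstract}

\section{Statements}

All cohomology has coefficients in $\Z/2$, and all groups other than Galois groups are finite. An involution is an element $g$ with $g^2=1$, the identity included.

\begin{definition}
\begin{enumerate}
\item A class in $H^*(G)$ is {\bf negligible} if it pulls back to zero along every continuous homomorphism $\Gamma_K\to G$ from the absolute Galois group of a field. The {\bf essential quotient} $H^*_{ess}(G)$ is $H^*(G)$ modulo these classes.
\item An involution $g$ defines a homomorphism $\Z/2\to G$, along which $x\in H^d(G)$ pulls back to $x(g)t^d\in\Z/2[t]$. We call $x(g)\in\Z/2$ the {\bf value} of $x$ at $g$. Let $R^d(G)$ be the space of functions $g\mapsto x(g)$ with $x\in H^d(G)$. Pointwise multiplication makes $R(G)=\bigoplus_d R^d(G)$ a graded ring.
\end{enumerate}
\end{definition}

Negligible classes have zero values, as one sees by taking $K=\R$. So there is a surjection
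\[ \ev\colon H^*_{ess}(G)\to R(G). \]
Serre proved that $\ev$ is injective for products of symmetric and alternating groups (see \cite[\S26]{Se03} and the account in \cite{HS26}). Hunter and Sinha \cite{HS26} computed $H^*_{ess}(G)$ for these groups. It is generated by Stiefel--Whitney classes and one class of degree three for each factor $\alt_4$ or $\alt_5$.

Since then, Cedillo Vayson de Pradenne, Gherman, Guo and La \cite{CGGL26} have shown that the kernel of $\ev$ is always the nilradical, and that it vanishes for irreducible Coxeter groups. For Weyl groups this vanishing already followed from the splitting principle of \cite{Se03,Du11,Se18,GH19}. They also give the negligible ideals of dihedral groups, cyclic $2$-groups and generalized quaternion groups; see also \cite{Gh23}. To our knowledge the essential quotients have not been computed in types $B$, $D$, $E$, $F$ and $H_4$ beyond small cases, and injectivity of $\ev$ has been open for rotation subgroups in general.

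Our answers are expressed through the following notions. The $2$-part of an integer is the largest power of two dividing it. The $2$-part of $0$ is $\infty$, and $\infty$ divides only $0$.

\begin{definition}
The {\bf period} $p_G(z)$ of an involution $z\in G$ is the least positive degree of a class in $H^*(C_G(z))$ with value $1$ at $z$. We put $p_G(1)=\infty$.

Let $W$ be a Coxeter group, acting as a real reflection group. For an involution $z$, let $V_z$ be its $(-1)$-eigenspace, and write $\deg z=\dim V_z$ and $p(z)=p_W(z)$. For a conjugacy class $\sigma$ of involutions, put
\[ e_\sigma(g)=\#\{z\in\sigma : V_z\subseteq V_g\}\bmod 2. \]
The {\bf rotation subgroup} $W^+$ is the kernel of the determinant $\chi\colon W\to\Z/2$.
\end{definition}

We use the classification of involutions in \cite{Ri82,Se20}, and denote a Coxeter group by its type. In the signed permutation group $B_n$, the class $(k,j)$ is that of a product of $k$ transpositions and $j$ sign changes on disjoint sets of coordinates. Its degree is $k+j$. The classes of $A_{n-1}$ are the $(k,0)$. Those of $D_n$ are the $(k,j)$ with $j$ even, except that $(n/2,0)$ splits into two classes $(n/2,0)^\pm$. In the other types we name a class by the root system in $V_z$.

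\begin{proposition}\label{table}
Let $W$ be irreducible. The following classes have period $1$:
\begin{itemize}
\item $(k,2)$ in $D_{2k+2}$, the class $A_1^4$ in $E_7$, and the class $A_1\tilde A_1$ in $F_4$;
\item the class of degree two in $H_3$ and in $I_2(4l+2)$.
\end{itemize}
For any other class $\sigma$, the period is the $2$-part of $\gcd(k,j)$ in types $A$, $B$, $D$, and the $2$-part of $\deg\sigma$ in the remaining types. In a product, the period is the minimum of the periods of the components.
\end{proposition}

We begin with the Coxeter groups themselves.

\begin{theorem}\label{coxeter}
For every Coxeter group $W$, the map $\ev\colon H^*_{ess}(W)\to R(W)$ is an isomorphism. A basis of $R^d(W)$ is given by the $e_\sigma$ with $d\ge\deg\sigma$ and $p(\sigma)\mid d$.

The coefficient of $e_\upsilon$ in $e_\sigma e_\tau$ is found as follows. Write an element of $\upsilon$ as the product of a set $C$ of commuting reflections. Then count, modulo two, the pairs $(I,J)$ with $I\cup J=C$, $\prod I\in\sigma$ and $\prod J\in\tau$.
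\end{theorem}

For symmetric groups the $e_\sigma$ are the values of the Stiefel--Whitney classes. For Weyl groups they correspond to Serre's basis of the ring of all cohomological invariants \cite{Se18} (see also \cite{Hi18}). The theorem says that this basis comes from group cohomology, and in exactly which degrees.

The exceptional behavior of $\alt_4$ and $\alt_5$ recurs in four more types.

\begin{definition}
The {\bf special} classes are the classes of degree two in $A_3$, $A_4$, $D_4$ and $H_4$, and the class $(2,0)$ in $B_4$ and $D_5$.
\end{definition}

\begin{theorem}\label{main}
Let $W=W_1\times\dots\times W_r$ with each $W_i$ an irreducible Coxeter group, and let $G$ be any group with
\[ W_1^+\times\dots\times W_r^+\subseteq G\subseteq W. \]
\begin{enumerate}
\item The ring $R(G)$ is generated by the image of $R(W)$ and by classes $c_\sigma$ of degree three. There is one $c_\sigma$ for each special class $\sigma$ of each $W_i$ such that $G$ projects into $W_i^+$, and its value at $g$ is $e_\sigma(g_i)$.
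\item If $G$ contains every $W_i$ of type $B_{4k+2}$ or $I_2(4k)$, then $\ev\colon H^*_{ess}(G)\to R(G)$ is an isomorphism.
\end{enumerate}
\end{theorem}

The groups of \cite{HS26} are those for which every $W_i$ has type $A$ and $G$ is the product of its projections. For simply laced $W$, Theorem~\ref{main} covers every subgroup containing $[W,W]$. The hypothesis in its second part cannot be dropped.

\begin{theorem}\label{nil}
For $G=B_{4k+2}^+$, the kernel of $\ev$ has dimension one. It is spanned by the Stiefel--Whitney class $w_{2k+1}$ of the permutation representation $G\to\si_{4k+2}$.
\end{theorem}

Since $I_2(m)^+$ is cyclic, the essential quotient of $W^+$ is now known for every irreducible $W$. For reducible $W$, we do not determine the kernel of $\ev$ when the hypothesis of Theorem~\ref{main}(2) fails.

For direct products we also give an additive basis.

\begin{theorem}\label{basis}
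Let $G=\prod G_i$, where $G_i$ is $W_i$ or $W_i^+$ and $W_i$ is irreducible. For a class $\sigma=(\sigma_i)$ of involutions in $G$, put $d_i=\deg\sigma_i$ and $p_i=p(\sigma_i)$, with two changes when $G_i=W_i^+$:
\begin{itemize}
\item if $\sigma_i$ is special, put $p_i=1$;
\item if $p(\sigma_i)=1$ and $W_i\neq H_3$, put $d_i=\deg\sigma_i-1$.
\end{itemize}
Then the $e_\sigma$ with $d\ge\sum d_i$ and $\min p_i\mid d$ form a basis of $R^d(G)$.
\end{theorem}

For example, the essential quotients of $E_8$ and of $E_7^+\cong Sp_6(2)$ have Poincar\'e series
\[ 1+\frac{t+t^3+t^5+t^7}{1-t}+\frac{t^2+t^6}{1-t^2}+\frac{2t^4}{1-t^4}+\frac{t^8}{1-t^8} \]
and
\[ 1+\frac{t^3}{1-t}+\frac{t^2+t^6}{1-t^2}+\frac{t^4}{1-t^4}. \]
Relations can be read off from values. For $\si_2\times\alt_4$ one finds $w_1c=w_1^2w_2$, with $w_1$ from the first factor and $w_2,c$ from the second. Relations of this kind need to be added to the list in \cite{HS26}, which gives none in degree four for this group.

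The Galois-theoretic input is the following splitting principle. It extends those for Weyl groups cited above and Serre's for alternating groups \cite{Se24}.

\begin{theorem}\label{splitting}
Let $G$ be as in Theorem~\ref{main}(2), with no $W_i$ of type $I_2(4k)$, $k\geq2$. Over a base field of characteristic zero, a mod-two cohomological invariant of $G$ which vanishes on all elementary abelian $2$-subgroups is zero.
\end{theorem}

Finally, periods govern the essential quotient of any group in large degrees. This sharpens the result of Gherman and Merkurjev \cite{GM24} that its Krull dimension is one when $|G|$ is even.

\begin{theorem}\label{general}
Let $G$ be any subgroup of $\si_n$, and let $d\ge\max(n+3,|G|/2)$. Then $\ev$ identifies $H^d_{ess}(G)$ with the space of class functions supported on the involutions $z$ with $p_G(z)\mid d$.
\end{theorem}

Several of our tools are Serre's: cubes of reflections and their top coefficients \cite{Se18,Se20}, passage to classical subgroups of odd index \cite{Se18}, and residues on affine space \cite{Se03}. Building classes by transfer follows the treatment of symmetric groups in \cite{GSS12}, and the coaction in Lemma~\ref{period} is familiar from \cite{BH93}. Hunter and Sinha quote unpublished notes of Serre on negligible classes, with which we have not been able to compare our results.

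\section{Proofs}

We first compute the rings $R(G)$, using transfers of Euler classes for lower bounds and restriction to elementary abelian subgroups for upper bounds. We then study the kernel of $\ev$ by placing torsors in families over affine spaces.

For a real representation $U$, let $\eu(U)$ be its top Stiefel--Whitney class. Its value at $g$ is $1$ exactly when $g$ acts on $U$ by $-1$. For $S\subseteq G$ and $y\in H^*(S)$, the double coset formula gives
\begin{equation}\label{transfer}
(\tr_S^G y)(g)=\sum_{aS\in(G/S)^g}y(a^{-1}ga).
\end{equation}

\begin{lemma}\label{period}
Let $z\neq1$ be an involution in $G$. Then $p_G(z)$ is a power of two, and functions in $R^d(G)$ vanish at $z$ unless $p_G(z)\mid d$. Periods do not decrease under homomorphisms, and the period in a product is the minimum of the periods of the components.
\end{lemma}

\begin{proof}
Let $Z=C_G(z)$, and let $U_z$ be the representation of $Z$ induced from the sign representation of $\gen z$. Then $\eu(U_z)(z)=1$, so the period is finite. Suppose $x\in H^d(Z)$ has $x(z)=1$, with $d>0$. Pull $x$ back along the multiplication $\gen z\times Z\to Z$ to get $\sum t^{d-i}\otimes x_i$. This restricts to $(t\otimes1+1\otimes t)^d$ on $\gen z\times\gen z$, so $x_i(z)=\binom di$. That number is odd when $i$ is the $2$-part of $d$. Hence $p_G(z)$ is a power of two dividing $d$. The last assertions follow from naturality and the K\"unneth theorem.
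\end{proof}

Note that $p_G(z)\ge2$ if and only if $z$ is a product of squares of elements of $C_G(z)$. For a field $K$ of characteristic zero we write $H^*(K)=H^*(\Gamma_K)$, and $\rho\in H^1(K)$ for the class of $-1$.

\begin{proof}[{\bf Proof of Theorem~\ref{general}}]
Let $z\ne1$ have $p_G(z)\mid d$. Since $U_z$ is faithful, $\eu(U_z)$ has value $1$ at $z$ and at no other involution of $Z$. Its degree $|Z|/2$ is a multiple of $p_G(z)$ and is at most $d$. Multiply it into degree $d$ by a class with value $1$ at $z$, and transfer to $G$. By \eqref{transfer} we obtain the characteristic function of the class of $z$. With Lemma~\ref{period}, this determines $R^d(G)$.

Let $K=\Q(t_1,\dots,t_n)^G$. A class is negligible if and only if its image in $H^*(K)$ is zero (\cite[\S26]{Se03}, \cite[Proposition 2.1]{GM22}). A class with zero values vanishes over every real closure of $K$. By Arason's theorem \cite{Ar75}, any element of $H^*(K)$ with this property is killed by a power of $\rho$. But $K(\sqrt{-1})$ has cohomological dimension at most $n+2$, so the Gysin sequence shows that multiplication by $\rho$ is injective in degrees at least $n+3$.
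\end{proof}

We turn to a Coxeter group $W$. A {\bf cube} is a set $C$ of pairwise commuting reflections, and $z_C$ denotes their product. Every involution $z$ is $z_C$ for some cube, and then $|C|=\deg z$.

\begin{lemma}\label{dual}
The $e_\sigma$ form a basis of the class functions on involutions. The coefficient of $e_\sigma$ in $f$ is
\[ \gen{f,\sigma}=\sum_{g\in\gen C}f(g), \]
for any cube $C$ with $z_C\in\sigma$.
\end{lemma}

\begin{proof}
For a cube $J$, the $2$-group $\gen J$ acts by conjugation on the set counted by $e_\tau(z_J)$. If $z$ is a fixed point, then $V_z$ is a subrepresentation of $V_{z_J}$, hence a sum of root lines of $J$. So $e_\tau(z_J)$ is the parity of the number of $I\subseteq J$ with $z_I\in\tau$. Equivalently, in the coordinates $x_s$ dual to $C$,
\begin{equation}\label{oncube}
e_\tau|_{\gen C}=\sum_{I\subseteq C,\ z_I\in\tau}\ \prod_{s\in I}x_s .
\end{equation}
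The sum of this function over $\gen C$ is $1$ if $z_C\in\tau$ and $0$ otherwise.
\end{proof}

Let $q(C)$ be the largest power of two dividing the sizes of all orbits on $C$ of its normalizer in $W$. If $P$ is a Sylow $2$-subgroup of that normalizer, all $P$-orbits on $C$ have size divisible by $q(C)$. Let $m(z)$ be the least dimension of a nonzero subspace of $V_z$ stable under a Sylow $2$-subgroup $S$ of $C_W(z)$. Irreducible real representations of $S$ have dimension a power of two. So $m(z)$ is a power of two dividing the dimension of every $C_W(z)$-stable subspace of $V_z$.

\begin{proof}[{\bf Proof of Proposition~\ref{table}}]
For $z=z_C\ne1$ we claim that
\begin{equation}\label{sandwich}
q(C)\le p(z)\le m(z).
\end{equation}
A class on $C_W(z)$ with value $1$ at $z$ restricts on $\gen C$ to a $P$-invariant polynomial with an odd number of monomials. One monomial is fixed by $P$, so the degree is divisible by $q(C)$. On the other hand, for $S$-stable $U\subseteq V_z$ the class $\tr_S^{C_W(z)}\eu(U)$ has value $1$ at $z$. This proves \eqref{sandwich}. We show that for a suitable $C$ both ends equal the asserted period.

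In types $A$, $B$ and $D$, the space $V_z$ is a sum of stable subspaces of dimensions $k$ and $j$. In types $A$ and $B$, the cube of transpositions and sign changes has orbits of sizes $k$ and $j$. In type $D$, pair the negated coordinates and use the roots $\epsilon_a\pm\epsilon_b$ for each pair. Changing the sign of $\epsilon_b$ exchanges these two root lines. This can be done within $D_n$, preserving the cube, if there is a second pair or a fixed coordinate. The orbits then have sizes $k$ and $j$. Otherwise $j=2$ and $n=2k+2$. The centralizer of $k$ disjoint transpositions in $B_{2k}$ lies in $D_{2k}$, so $C_W(z)$ acts on the two negated coordinates through $D_2$, and $m(z)=1$.

In the remaining types $m(z)$ divides $\deg z$, which settles odd degrees. The other classes listed in the proposition also have $m(z)=1$. For $H_3$ and $I_2(4l+2)$, the group $S$ is elementary abelian. For $A_1\tilde A_1$, the two root lines of $V_z$ are not conjugate. The class $A_1^4$ of $E_7$ is given by the simple roots $\{2,3,5,7\}$ in Bourbaki's numbering. Here $\{2,5,7\}$ is not conjugate to the other three triples, so $C_W(z)$ preserves the line of the root $3$.

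Every other class of positive even degree meets a classical reflection subgroup in which $q(C)$ is already the $2$-part of the degree:
\begin{equation}\label{list}
\begin{array}{ll}
E_6,E_7,E_8: & A_1^2\subset A_5,\quad D_4,\quad D_6,\\
E_8: & A_1^4\subset A_7,\quad -1\in D_8,\\
F_4: & B_2,\quad -1\in B_4,\\
H_4: & A_1^2\subset A_3,\quad -1\in D_4,\\
I_2(4l): & -1\in B_2.
\end{array}
\end{equation}
Finally, each of $q$, $p$ and $m$ is a minimum over the irreducible components.
\end{proof}

Choose for $\sigma$ a cube with $q(C)=p(\sigma)$. Collecting $P$-orbits in Lemma~\ref{dual}, and applying \eqref{sandwich} to the $P$-stable subsets of $C$, we get
\begin{equation}\label{fixed}
\gen{f,\sigma}=\sum_{g\in\gen C^P}f(g),\qquad\text{and } p(g)\ge p(\sigma)\text{ for all }g\in\gen C^P.
\end{equation}
For any group, let $F^d(G)$ be the sum of the function spaces $R^i(G)$ with $i\le d$.

\begin{proposition}\label{values}
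The space $F^d(W)$ is spanned by the $e_\sigma$ with $\deg\sigma\le d$. The following three spaces coincide:
\begin{enumerate}
\item $R^d(W)$;
\item the space of $f\in F^d(W)$ vanishing at every $z$ with $p(z)\nmid d$;
\item the span of the $e_\sigma$ with $\deg\sigma\le d$ and $p(\sigma)\mid d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $1\neq z\in\sigma$, and choose an $S$-stable $U\subseteq V_z$ of dimension $m(z)=p(z)$. The classes $\eu(V_z)\eu(U)^i$ on $S$ all have the same values as $\eu(V_z)$. As $S$ has odd index in $C_W(z)$, formula \eqref{transfer} shows that their transfers to $W$ have values $e_\sigma$. So (3) is contained in (1).

A polynomial of degree less than $|C|$ sums to zero over $\gen C$. With Lemma~\ref{dual}, this gives the description of $F^d(W)$. Now (1) is contained in (2) by Lemma~\ref{period}, and (2) is contained in (3) by \eqref{fixed}.
\end{proof}

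Together with \eqref{oncube}, this proves Theorem~\ref{coxeter} apart from the injectivity of $\ev$, which is a case of Theorem~\ref{main}(2).

\medskip

We next consider rotation subgroups. Every involution commutes with some reflection, so the classes of involutions of $W^+$ are the classes of $W$ of even degree. Special classes have period $2$. In the six types which have them, the only other classes of positive even degree have degree $2$, or have degree $4$ and period $4$.

For $p\ge4$ a power of two, let $T_p\subset\si_p$ be an elementary abelian group acting regularly, and put $\tilde T_p=\gen{-1}\times T_p\subset D_p^+$. Let $c\in H^1(\tilde T_p)$ be the projection to $\gen{-1}$. Each $v\in H^1(T_p)$ defines a diagonal matrix in $D_p^+$ which normalizes $\tilde T_p$. It fixes $H^*(T_p)$ and sends $c$ to $c+v$. The ring of invariants of these substitutions is
\begin{equation}\label{dickson}
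H^*(T_p)\Big[\prod_{v\in H^1(T_p)}(c+v)\Big].
\end{equation}
In particular, $-1$ has period at least $p$ in $D_p^+$.

\begin{lemma}\label{plusperiod}
If $W$ is irreducible and $z\in W^+$ is an involution which is not special, then $p_{W^+}(z)=p(z)$.
\end{lemma}

\begin{proof}
We must show $p_{W^+}(z)\ge p=p(z)$, and may assume $2\le p<\infty$. By \eqref{list} we may assume that $W$ has type $A$, $B$ or $D$ and acts on $n$ coordinates. Then $z$ has class $(k,j)$ with $p$ dividing $k$ and $j$.

Suppose $p\ge4$. Let $D_p^+$ act through $k/p$ copies of its permutation action on the $2p$ vectors $\pm\epsilon_a$ and $j/p$ copies of its defining representation. This gives a homomorphism $D_p^+\to W^+$ which sends $-1$ to $z$, up to an automorphism. Lemma~\ref{period} applies.

Suppose $p=2$. We write $z$ as a product of squares in $C_{W^+}(z)$. A pair of transpositions $(1\,2)(3\,4)$ is the square of $(1\,3\,2\,4)s$, where $s$ is a reflection on the other coordinates which commutes with $z$. Such an $s$ exists if $n\ge6$, or if $n=5$ in type $B$. In the remaining cases $z$ is special.

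In type $B$, a pair of sign changes is the square of a quarter-turn. In type $D$, a product of four sign changes is the square of a product of two quarter-turns. If $j\ge4$, the product of all $j$ sign changes is a product of such elements. If $j=2$ in type $D$, there is a fixed coordinate, since $p=2$. Multiply the quarter-turn by the sign change in that coordinate, and by a transposition of two further coordinates which commutes with $z$. The result is a square root in $C_{W^+}(z)$ of the pair of sign changes. The transposition exists unless $n=4$, when $z$ is special.
\end{proof}

Restriction $H^1(W)\to H^1(W^+)$ is onto. Indeed, if the $s_i$ are the simple reflections, then $W^+$ is generated by the $s_1s_i$, and $s_1$ inverts these. So each homomorphism $W^+\to\Z/2$ extends to $W=W^+\rtimes\gen{s_1}$.

\begin{lemma}\label{lowdegree}
Let $W$ be irreducible, $p(\sigma)\ge2$ and $d<\deg\sigma$. If $f\in R^d(W^+)$ is extended by zero to $W$, then $\gen{f,\sigma}=0$.
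\end{lemma}

\begin{proof}
The coefficient is a sum over $\gen C^+$, which has rank $\deg\sigma-1$. So it vanishes unless $d=\deg\sigma-1$, which is odd. By Lemma~\ref{plusperiod}, $f$ then vanishes at each $g$ in \eqref{fixed} which is not special. If some such $g$ is special, then $p(\sigma)=2$, which forces $\deg\sigma=2$ and $d=1$. In that case $f$ agrees on $\gen C^P\subseteq W^+$ with an element of $R^1(W)$, whose coefficient at $\sigma$ is zero.
\end{proof}

Grade the class functions on involutions by giving $e_\sigma$ degree $\deg\sigma$. By \eqref{oncube}, homogeneous $a$ satisfy
\begin{equation}\label{diff}
\chi a=(\deg a)\,a+\partial a,
\end{equation}
where $\partial$ raises degree by one. Explicitly, if $z_C\in\sigma$, then $\gen{\partial e_\tau,\sigma}$ counts the $s\in C$ with $z_Cs\in\tau$. This count is even if $p(\sigma)\ge2$. Since $\chi^2=\chi$ as functions, $\partial^2=0$.

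\begin{lemma}\label{homology}
Let $W$ have type $A$, $B$ or $D$. A homogeneous cycle is a boundary if it is killed by the following functionals:
\begin{enumerate}
\item $\gen{-,\sigma}$, for $p(\sigma)\ge2$;
\item in type $B_n$, the sum $\gen{-,(k+1,j)}+\gen{-,(k,j+1)}$, for even $k,j$ with $2k+j=n-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In type $B$ we have $\partial e_{k,j}=(k+1)e_{k+1,j}+(j+1)e_{k,j+1}$, omitting terms which are not classes. The complex is a direct sum, over pairs of even integers $k,j$, of the spans of $e_{k,j}$, $e_{k+1,j}$, $e_{k,j+1}$ and $e_{k+1,j+1}$. Such a summand is acyclic unless $2k+j$ is $n$ or $n-2$. In those cases its homology is detected by (1) or (2) respectively.

In types $A$ and $D$ we have $\partial e_{k,j}=(k+1)e_{k+1,j}$, with the following changes in $D_{2m}$. The symbol $e_{m,0}$ on the right means $e_{m,0}^++e_{m,0}^-$, and $\partial e_{m,0}^\pm=e_{m-1,2}$. So every $e_\sigma$ of period one is a boundary, except for $e^\pm_{m,0}$ with $m$ odd. Neither of these two is a cycle, and their sum is a boundary.
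\end{proof}

\begin{proposition}\label{extend}
For $G$ as in Theorem~\ref{main}, restriction $F^d(W)\to F^d(G)$ is onto.
\end{proposition}

\begin{proof}
The groups $E_6$, $E_7$, $E_8$, $F_4$, $H_3$, $H_4$ have reflection subgroups of odd index, of respective types
\begin{equation}\label{oddindex}
D_5,\quad D_6\times A_1,\quad D_8,\quad B_4,\quad A_1^3,\quad D_4.
\end{equation}
Let $W_0\subseteq W$ be obtained by making these replacements. Then $G$ is transitive on $W/W_0$. If the restriction of $f\in F^d(G)$ to $G\cap W_0$ extends to an element of $F^d(W_0)$, then by \eqref{transfer} the transfer of that element extends $f$. So we may assume that each $W_i$ is classical or dihedral.

We use induction on $r$, the case $r=0$ being trivial. Let $Y$ be the projection of $G$ to $W_2\times\dots\times W_r$. If $G=W_1\times Y$, apply the K\"unneth theorem. Otherwise
\[ G=\{(g,h)\in W_1\times Y:\chi(g)=\psi(h)\} \]
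for some $\psi\colon Y\to\Z/2$. The inductive hypothesis applies to $Y$ and to $Y_0=\ker\psi$.

If $W_1$ is dihedral, its cohomology is a polynomial ring or is $\Z/2[x,y,u]/(xy)$ with $\chi=x+y$. So $\chi$ is not a zero divisor, and neither is $\chi+\psi$ in $H^*(W_1\times Y)$. By the Gysin sequence $H^*(W_1\times Y)\to H^*(G)$ is onto, which settles this case.

Let $W_1$ be classical and $f\in F^d(G)$. For an involution $h\in Y$, let $f_h$ be $f(-,h)$, extended by zero to a class function on the involutions of $W_1$. We need three estimates.

(a) \emph{For $\sigma\ne1$, the function $h\mapsto\gen{f_h,\sigma}$ lies in $F^{d-\deg\sigma+1}(Y)$.} Choose a cube $C$ for $\sigma$ and $s\in C$. Pull back along the homomorphism $\gen C^+\times Y\to G$ given by $(g,h)\mapsto(gs^{\psi(h)},h)$. Summing over $\gen C^+$ kills the K\"unneth terms whose first factor has degree less than $\deg\sigma-1$.

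(b) \emph{For $p(\sigma)\ge2$, its restriction to $Y_0$ lies in $F^{d-\deg\sigma}(Y_0)$.} Restrict to $W_1^+\times Y_0$ and use Lemma~\ref{lowdegree}.

(c) \emph{If $\ell$ is a functional from Lemma~\ref{homology}(2), then $h\mapsto\ell(f_h)$ agrees outside $Y_0$ with an element of $F^{d-k-j-1}(Y)$.} Let $C\subset B_{n-2}$ be a cube for $(k,j)$, and let $s,s'$ be a transposition and a sign change in the complementary $B_2$. For $\psi(h)=1$, Lemma~\ref{dual} gives
\[ \ell(f_h)=\sum_{g\in\gen C^+}\big(f(gs,h)+f(gs',h)\big). \]
By the dihedral case, the cohomology of $G\cap(B_{n-2}^+\times B_2\times Y)$ is spanned by products $yy'y''$ of classes from the three factors. Such a product contributes $\gen{y,(k,j)}\,(y'(s)+y'(s'))\,y''(h)$. By Lemma~\ref{lowdegree} this vanishes unless $\deg y\ge k+j$, and it also vanishes if $\deg y'=0$. This proves (c).

Choose a homogeneous basis $\{a_i,\partial a_i,b_l\}$ of the complex for $W_1$, in which the $b_l$ are cycles representing a basis of homology. Multiplication by $1+\psi(h)+\chi$ is the projection onto functions supported where $\chi=\psi(h)$. By \eqref{diff} we may therefore write
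\[ f_h=\sum_i\alpha_i(h)\,(1+\psi(h)+\chi)\,a_i+\sum_{\deg b_l\equiv\psi(h)}\beta_l(h)\,b_l . \]
Here $\alpha_i(h)$ is the coefficient of $\partial a_i$. It is a fixed linear combination of the $\gen{f_h,\sigma}$ with $\deg\sigma=\deg a_i+1$, so $\alpha_i\in F^{d-\deg a_i}(Y)$ by (a). By induction $\sum a_i\otimes\alpha_i$ is restricted from $F^d(W)$. Subtracting it, we may assume that all $\alpha_i$ are zero.

Now Lemma~\ref{homology} expresses $\beta_l(h)$ as a fixed linear combination of the listed functionals of degree $\deg b_l$, applied to $f_h$. By (b), (c) and induction, $\beta_l$ extends to an element of $F^{d-\deg b_l}(W_2\times\dots\times W_r)$. Since $b_l$ is supported where $\chi\equiv\deg b_l$, the sum $\sum b_l\otimes\beta_l$ extends $f$.
\end{proof}

\begin{proof}[{\bf Proof of first part of Theorem~\ref{main}}]
If $G$ projects into $W_i^+$, then $W_i^+$ is a direct factor of $G$. By the K\"unneth theorem there are two cases to treat.

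First suppose that $G$ projects onto every $W_i$. Let $z\in W$ have $p(z)\ge2$, so that $z\in\prod W_i^+$. We claim that $p_G(z)=p(z)$. If no $z_i$ is special, this follows from Lemmas~\ref{period} and~\ref{plusperiod}. Otherwise $p(z)=2$, and it is enough to write each $z_i$ as a product of squares in $C_G(z)$. Lemma~\ref{plusperiod} does this when $z_i$ is not special. A special $z_i$ is a square $g^2$ in a subgroup of type $A_3$. Multiplying $g$ by suitable reflections $s_j\in C_{W_j}(z_j)$ with $j\neq i$ gives an element of $C_G(z)$ with the same square. This proves the claim.

Any $f\in R^d(G)$ extends to an element of $F^d(W)$ by Proposition~\ref{extend}. By the claim, the extension vanishes at all $z$ with $p(z)\nmid d$. It therefore lies in $R^d(W)$ by Proposition~\ref{values}.

Now let $G=W^+$ with $W$ irreducible, and let $z$ lie in a special class $\sigma$. There is a homomorphism $C_G(z)\to\alt_5$ which does not kill $z$. For $A_3$, $A_4$, $D_4$ and $D_5$, use the permutation of coordinates, after a diagram automorphism in the case of $D_4$. For $B_4$, the centralizer lies in $D_4^+$. For $H_4$, use a projection from $H_4^+/\gen{-1}\cong\alt_5\times\alt_5$. Centralizers of elements of order two in $\alt_5$ are Klein groups, so some $\theta\in H^1(C_G(z))$ has $\theta(z)=1$. Put
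\[ c_\sigma=\tr_{C_G(z)}^G\big(\theta\cdot\eu(V_z)\big). \]
By \eqref{transfer}, it agrees with $e_\sigma$ on involutions of degree at most two. Both vanish on involutions of degree four, which have period $4$ in $G$. So $c_\sigma$ has values $e_\sigma$.

Multiplying $c_\sigma$ by powers of $e_\sigma\in R^2(G)$ gives the same function in every odd degree $d\ge3$. For such $d$ we may thus assume that $f\in R^d(G)$ vanishes on special classes. For these $f$, and for all $f$ of even degree, Lemma~\ref{plusperiod} shows that $f$ vanishes wherever $p(z)\nmid d$. As before, $f$ is then restricted from $R^d(W)$. Degree one was treated before Lemma~\ref{lowdegree}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{basis}}]
The $e_\sigma$ with $\sigma\subset G$ are independent on $G$, because their matrix of values is unitriangular. By the K\"unneth theorem and Proposition~\ref{values}, we need only treat $G=W^+$ with $W$ irreducible.

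We have shown that $R^d(G)$ is spanned by the restriction of $R^d(W)$ and, for $d\ge2$, the special $e_\sigma$. If $\tau$ has odd degree, then $e_\tau=\partial e_\tau$ on $G$ by \eqref{diff}, and $\partial e_\tau$ involves only classes of period one. So it suffices to check that each $e_\sigma$ of even degree and period one is a boundary, except in $H_3$.

In type $B$, we have $e_{k,j}=\partial e_{k-1,j}$ for $k,j$ odd. In $D_{2m}$ we have $e_{m-1,2}=\partial e^+_{m,0}$. In $E_7$, take the boundary of the class $\{2,5,7\}$. In $F_4$ and $I_2(4l+2)$, take the boundary of either class of reflections. In $H_3$ there is one class of reflections, and its boundary is zero.
\end{proof}

It remains to study the kernel of $\ev$. From now on fields have characteristic zero. A $G$-torsor over $K$ is a conjugacy class of homomorphisms $\Gamma_K\to G$. An {\bf invariant} of $G$ assigns a class in $H^*(K)$ to each $G$-torsor over each extension $K$ of a base field, compatibly with field extensions. We use the following known facts.
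\begin{itemize}
\item A class in $H^*(G)$ is negligible if and only if it defines the zero invariant over $\Q$ \cite[\S26]{Se03}.
\item For elementary abelian $2$-groups, $\ev$ is injective \cite{BS94}, \cite[Lemma 26.4]{Se03}.
\item Restriction of invariants to a subgroup of odd index is injective \cite[\S14]{Se03}.
\item A class in $H^*(K(t_1,\dots,t_l))$ with zero residue along every prime divisor of $\mathbb A^l_K$ comes from $H^*(K)$ \cite[\S10]{Se03}.
\item Each $\xi\in H^d(K)$ satisfies $\xi^2=\rho^d\xi$ \cite[(1.1.2)]{Se24}.
\end{itemize}

Our induction requires a relative form of the splitting principle.

\begin{definition}
Let $N$ be a normal subgroup of a group $W$, with $W/N$ an abelian $2$-group. The pair $(W,N)$ {\bf reduces} to a family of subgroups if the following holds whenever $N\times1\subseteq G\subseteq W\times Y$ for some group $Y$: an invariant of $G$ is zero if it vanishes on $G\cap(S\times Y)$ for all conjugates $S$ of members of the family. The pair is {\bf split} if it reduces to the elementary abelian $2$-subgroups.
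\end{definition}

Some properties are formal. A reduction remains valid if $N$ is enlarged. Reductions can be iterated, using the pairs $(S,S\cap N)$. They can be applied to one factor of a product at a time, by moving the other factors into $Y$, so products of split pairs are split. Also, $(W,N)$ reduces to any subgroup $S$ of odd index, since $N$ is transitive on $W/S$.

Fix $G\subseteq W\times Y$ as above and an invariant $a$. Call a $W$-torsor over $K$ {\bf null} if $a(\phi,\phi')=0$ whenever $\phi$ represents it and $(\phi,\phi')\colon\Gamma_K\to W\times Y$ has image in $G$.

\begin{lemma}\label{family}
Let $T$ be a $W$-torsor over an open set $U\subseteq\mathbb A^l_K$, whose associated $W/N$-torsor is pulled back from $K$. Suppose that $T$ is null over the completion of $K(U)$ along each prime divisor outside $U$. Suppose also that one of these divisors is a hyperplane, or that the fiber at some $K$-point is null. Then the fiber at every $K$-point of $U$ is null.
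\end{lemma}

\begin{proof}
Let $\phi$ represent a fiber, and let $(\phi,\phi')$ have image in $G$. Represent $T$ by $\Phi\colon\pi_1(U)\to W$, restricting to $\phi$ at the given point. Then $\Phi$ agrees modulo $N$ with the pullback of $\phi$, so $(\Phi,\phi')$ defines a $G$-torsor over $U$. Let $\xi\in H^*(K(U))$ be its invariant.

Along a divisor meeting $U$, the torsor over the completion $\kappa((\pi))$ comes from $\kappa$, so $\xi$ has zero residue. Along any other divisor, $\xi$ vanishes in the completion. Hence $\xi\in H^*(K)$. Expanding in iterated Laurent series at any $K$-point of $U$ shows that $\xi$ is the invariant of the fiber there. In particular $\xi=a(\phi,\phi')$, and $\xi=0$ if some fiber is null. Finally, $H^*(K)$ injects into the cohomology of the completion along a hyperplane, which gives $\xi=0$ in the other case.
\end{proof}

Let $\chi_1,\chi_2\colon B_n\to\Z/2$ be the parity of the underlying permutation and of the number of minus signs. Thus $\chi=\chi_1+\chi_2$ and $D_n=\ker\chi_2$. Put $N_n=\ker\chi_1\cap\ker\chi_2=D_n^+$. A $B_n$-torsor is a pair $(L,\alpha)$, with $L$ an \'etale algebra of degree $n$ and $\alpha\in L^\times$ taken modulo squares. Its images under $\chi_1$ and $\chi_2$ are the discriminant of $L$ and the norm of $\alpha$.

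\begin{lemma}\label{absorb}
The pairs $(B_2,\ker\chi_1)$ and $(B_2,\ker\chi_2)$ are split. If $E\subset B_l$ is an elementary abelian $2$-group containing a reflection, then $(E\times B_2,\,N_{l+2}\cap(E\times B_2))$ is split.
\end{lemma}

\begin{proof}
Let $a$ be an invariant for which all torsors coming from elementary abelian subgroups are null. For $b\in K^\times$, consider the family $(K[\sqrt b],u+v\sqrt b)$ on the complement of $u^2=bv^2$ in the plane. Along this divisor $b$ becomes a square, so the torsor comes from the Klein group $\ker\chi_1$. The fiber at $(1,0)$ comes from $\si_2$. Lemma~\ref{family} shows that $(B_2,\ker\chi_1)$ is split. An automorphism of $B_2$ exchanges $\chi_1$ and $\chi_2$.

If $s\in E$ is a reflection, then $\chi_i(s)=1$ and $\chi_{i'}(s)=0$, where $\{i,i'\}=\{1,2\}$. The automorphism $(e,g)\mapsto(es^{\chi_i(g)},g)$ of $E\times B_2$ carries $1\times\ker\chi_{i'}$ into $N_{l+2}$. So the second assertion follows from the first.
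\end{proof}

The subgroup $B_2\wr\si_m$ has odd index in $B_{2m}$. Its torsors are the pairs $(L,\alpha)$ with $L$ quadratic over a given \'etale algebra $M$ of degree $m$. Each has the form
\[ T(f,c):\qquad M=K[X]/(f),\quad L=M[\sqrt X],\quad\alpha=c\,(1+\sqrt X), \]
with $f$ monic and separable, $f(0)f(1)\ne0$ and $c\in M^\times$. To see this, write $L=M[\sqrt b]$ and $\alpha=u+v\sqrt b$. We need $u$ and $v$ to be units and $X=bv^2/u^2$ to generate $M$. For $\alpha\beta^2$ these are open conditions on $\beta\in L^\times$. They can be met over $\bar K$, and hence over the infinite field $K$.

On $T(f,c)$, the characters $\chi_1$ and $\chi_2$ give the square classes of $(-1)^mf(0)$ and $f(1)$. For $m\ge2$ we can therefore place $T(f_0,c_0)$ in a family on which both are constant, namely $T(f,c)$ with
\begin{equation}\label{fam}
f=X(X-1)\,g+f_0(0)\,s_0^2\,(1-X)+f_0(1)\,s_1^2\,X .
\end{equation}
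The coordinates are $s_0$, $s_1$, the coefficients of a monic $g$ of degree $m-2$, and those of a polynomial $c$ of degree less than $m$. The family is defined where $s_0s_1\operatorname{Res}(f,c)\operatorname{disc}(f)\ne0$. The omitted divisors are of two kinds.
\begin{enumerate}
\item[(I)] At the generic point of $s_0=0$, of $s_1=0$, or of a component of $\operatorname{Res}(f,c)=0$, the polynomial $f$ has a simple rational root. It is $0$, $1$, or the unique root shared with $c$. By Hensel's lemma, $f$ has a linear factor over the completion.
\item[(II)] The map $(s_0,s_1,g)\mapsto f$ is finite and onto, so each component of $\operatorname{disc}(f)=0$ dominates the discriminant hypersurface. At its generic point $f$ has one double root $\theta\ne0,1$, the other roots are simple, and $c(\theta)\ne0$. So $f$ has a quadratic factor over the completion.
\end{enumerate}

The central case is $m=2$.

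\begin{proposition}\label{four}
The pair $(B_4,N_4)$ is split.
\end{proposition}

\begin{proof}
Let $a$ be an invariant for which all torsors coming from elementary abelian $2$-subgroups are null. Then so are all torsors coming from a subgroup $S$ with $(S,S\cap N_4)$ split. We show that each $T(f,c)$ is null. Every step applies over all extensions of the base field.

\emph{Step 1. A $B_2\times B_2$-torsor is null if $\chi_1$ or $\chi_2$ is trivial on one of its two blocks.} This follows from Lemma~\ref{absorb}.

\emph{Step 2. The family \eqref{fam} is null along divisors of kind (II), and so is its subfamily $c=1$.} Let $O=\kappa[[\pi]]$ be the completed valuation ring. The ring $O[X]/(f)$ is complete and local, and $X\equiv\theta$ in its residue field. By Hensel's lemma $X=\theta\eta^2$ with $\eta\equiv1$, and $c(1+\eta\sqrt\theta)$ is $c(\theta)(1+\sqrt\theta)$ times a square. Thus $(L,\alpha)$ is obtained from a $B_2$-torsor over $\kappa$ by tensoring with $M$. It comes from the subgroup $B_2\times\si_2$ of $B_2\wr\si_2$, with $B_2$ embedded diagonally. This subgroup lies in $N_4$, so Lemma~\ref{absorb} applies.

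\emph{Step 3. Every $T(f,1)$ is null.} Apply Lemma~\ref{family} to the subfamily $c=1$. Along $s_0=0$ and $s_1=0$, the polynomial $f$ has a root congruent to $0$ or $1$. So $1-X$ or $X$ is a square in one block, and Step 1 applies. Step 2 handles the other divisors.

\emph{Step 4. A $B_2\times B_2$-torsor is null if $\chi_1+\chi_2=\rho$ on both blocks.} For such a block $(L,\alpha)$, the binary form $\beta\mapsto\operatorname{Tr}(\alpha\beta^2)$ has determinant $-1$, so it is hyperbolic. The conic $\operatorname{Tr}(\alpha\beta^2)=2$ thus has infinitely many rational points. At each of them $\alpha\beta^2=1+\sqrt b$, where $b=1-\operatorname{N}(\alpha\beta^2)$ is a nonconstant function on the conic. Choose points for the two blocks giving distinct values $b_1,b_2\neq0,1$. The torsor is then $T((X-b_1)(X-b_2),1)$, and Step 3 applies.

\emph{Step 5. Every $B_2\times B_2$-torsor is null.} Write its blocks as $(K[\sqrt{b_i}],c_i(1+\sqrt{b_i}))$, with $b_1,b_2\ne0,1$ distinct. Put
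\[ \delta_0=\frac{b_2}{b_1},\qquad\delta_1=\frac{1-b_2}{1-b_1},\qquad\lambda=1-\delta_1s_1^2,\qquad\mu=\delta_0s_0^2-1 . \]
Keep the $c_i$ fixed, and replace the $b_i$ by
\[ \tilde b_1=\frac{\lambda}{\lambda+\mu},\qquad\tilde b_2=\frac{\delta_0s_0^2\lambda}{\lambda+\mu}. \]
These satisfy
\[ 1-\tilde b_1=\frac{\mu}{\lambda+\mu},\qquad1-\tilde b_2=\frac{\delta_1s_1^2\mu}{\lambda+\mu}. \]
We obtain a family on $s_0s_1\lambda\mu(\lambda+\mu)\ne0$, with $\chi_1$ and $\chi_2$ constant, whose fiber at $(1,1)$ is the given torsor. Along $s_0\lambda=0$ we have $\tilde b_2\equiv0$, and along $s_1\mu=0$ we have $\tilde b_2\equiv1$. Step 1 applies to these divisors. Along $\lambda+\mu=0$ both $\tilde b_i$ have poles, so $\tilde b_i(1-\tilde b_i)$ is $-1$ times a square in the completion. Step 4 applies there, and Lemma~\ref{family} completes this step.

Finally, apply Lemma~\ref{family} to the whole family \eqref{fam}, using Step 5 for divisors of kind (I) and Step 2 for those of kind (II).
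\end{proof}

We need the elementary abelian $2$-subgroups $E$ of $B_4$. If $E$ is intransitive on the coordinate axes, then it commutes with a reflection. For an orbit of size one, take the sign change. For an orbit of size two, take an element of the image of $E$ in $B_2$ which exchanges the two axes. If $E$ is transitive, its diagonal elements are scalars, and it is conjugate to a subgroup of $\tilde T_4$. So a maximal $E$ either contains a reflection or is conjugate to $\tilde T_4$.

\begin{proposition}\label{typeB}
The pair $(B_n,N_n)$ is split unless $n=4k+2$. In that case it reduces to the elementary abelian $2$-subgroups together with $\tilde T_4^{\,k}\times B_2$.
\end{proposition}

\begin{proof}
Let $n=2m$ with $m\ge3$. By Lemma~\ref{family}, applied to \eqref{fam} with (I) and (II), the pair reduces to $B_2\times B_{n-2}$ and $B_4\times B_{n-4}$. By induction it reduces to $B_4^k$ if $n=4k$, and to $B_4^k\times B_2$ if $n=4k+2$. Proposition~\ref{four} replaces each $B_4$ by a maximal elementary abelian subgroup. This settles $n=4k$. For $n=4k+2$, Lemma~\ref{absorb} applies unless all these subgroups are conjugate to $\tilde T_4$.

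For odd $n$, pass to $B_{n-1}\times B_1$, which has odd index. Then use the even case and Lemma~\ref{absorb}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{splitting}}]
We deduce the remaining split pairs from Proposition~\ref{typeB}. The pair $(D_n,D_n^+)$ is split for all $n$, since $\tilde T_4^{\,k}\times B_2$ meets $D_{4k+2}$ in an elementary abelian group. The pair $(B_n,D_n)$ is split for all $n$ by Lemma~\ref{absorb}, and hence so is $(B_n,B_n)$. The group $\si_n$ contains $B_{\lfloor n/2\rfloor}$ with odd index, and this subgroup meets $\alt_n$ in $D_{\lfloor n/2\rfloor}$. So $(\si_n,\alt_n)$ is split.

For the exceptional types use \eqref{oddindex}. For $I_2(m)$ with $4\nmid m$, use a Sylow $2$-subgroup. We conclude that $(W_i,W_i^+)$ is split unless $W_i$ has type $B_{4k+2}$ or $I_2(4k)$. Thus $G$ contains a subgroup $N$ for which $(W,N)$ is a product of split pairs. Take $Y=1$.
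\end{proof}

\begin{proof}[{\bf Proof of second part of Theorem~\ref{main}}]
Let $\xi\in H^d(G)$ have zero values. It is negligible on elementary abelian $2$-subgroups. If there are no factors of type $I_2(4k)$, Theorem~\ref{splitting} shows that it is negligible. We proceed by induction on the number of such factors.

Let $G=I_2(4k)\times G'$. We have $H^*(I_2(4k))=\Z/2[x,y,u]/(xy)$, with $u$ the Euler class of the plane, and the classes $xu$ and $yu$ are negligible \cite{Gh23,CGGL26}. As invariants, $x^2=\rho x$, $y^2=\rho y$ and $u^2=\rho^2u$. So the invariant of $\xi$ has the form $a_0+xa_1+ya_2+ua_3$, where the $a_i$ are invariants of $G'$.

There are two classes of reflection subgroups $E$ of type $A_1^2$ in $I_2(4k)$. On them $(x,y,u)$ restricts to $(v_1+v_2,0,v_1v_2)$ and to $(0,v_1+v_2,v_1v_2)$. By induction $\xi$ is negligible on each $E\times G'$. Evaluate it on a $G'$-torsor over $K$ together with the $E$-torsor $(\sqrt{t_1},\sqrt{t_2})$ over $K(t_1,t_2)$. Taking residues shows that every $a_i$ is zero.
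\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{nil}}]
Let $E=\tilde T_4^{\,k}$, and let $\xi\in H^d(G)$ have zero values. By Proposition~\ref{typeB}, $\xi$ is negligible if its restriction to $E\times B_2^+$ is. One such subgroup suffices, as it is normalized by a reflection. We have $H^*(B_2^+)=\Z/2[x,u]/(x^2)$, where $x=\chi_1$ vanishes on involutions. Write the restriction as
\[ \sum_{i\ge0}u^i(\alpha_i+x\beta_i),\qquad\alpha_i,\beta_i\in H^*(E). \]

The class $\sum u^i\alpha_i$ has zero values, so $\alpha_0$ and $\sum_{i\ge1}\alpha_i$ vanish as functions on $E$. Its invariant is $\alpha_0+u\sum_{i\ge1}\rho^{2i-2}\alpha_i$. Reducing to square-free monomials by $v^2=\rho v$ shows that this invariant is zero. Moreover $xu$ is negligible, by restriction from $B_2$, and $\rho x=x^2=0$. So the invariant of $\xi$ on $E\times B_2^+$ is $x\beta_0$. It depends only on the image $\bar\beta$ of $\beta_0$ in the exterior algebra on $H^1(E)$. Conversely it determines $\bar\beta$, as one sees on the generic Kummer torsor over a rational function field over $\mathbb C$. The same holds with $E$ replaced by any of its subgroups.

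The class $\beta_0$ is invariant under the diagonal matrices used in \eqref{dickson}, in each of the $k$ blocks. The quartic generator in \eqref{dickson} vanishes in an exterior algebra on three generators. So $\bar\beta$ involves only the classes $v_i,v_i'$ which form a basis of $H^1(T_4)$ in the $i$th block.

Replace one $T_4$ by any of its three subgroups of order two. The resulting subgroup $E'\subset E$ commutes with a reflection of $B_{4k}$. By Lemma~\ref{absorb}, $\xi$ is negligible on $E'\times B_2^+$, so $\bar\beta$ restricts to zero on $E'$. This forces $\bar\beta$ to be divisible by each $v_iv_i'$. Hence $\bar\beta$ is $0$ or $\prod v_iv_i'$, and the kernel of $\ev$ has dimension at most one.

Now take $\xi=w_{2k+1}$. Its value on the class $(l,j)$ is $\binom l{2k+1}$. This is nonzero only for the class $(2k+1,0)$, which lies outside $G$. So $\xi$ has zero values. On $E\times B_2^+$ the total Stiefel--Whitney class is
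\[ (1+x)\prod_i(1+v_i)(1+v_i')(1+v_i+v_i'), \]
whose $i$th factor is $1+v_iv_i'$ in the exterior algebra. Thus $\bar\beta=\prod v_iv_i'$, and $w_{2k+1}$ is not negligible.
\end{proof}

\end{document}
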